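\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\setlist[enumerate]{topsep=2pt,itemsep=1pt,label=\normalfont(\roman*)}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\ot}{\otimes}

\title{Complete Reducibility in Characteristic Five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Litterick and Thomas classified the connected reductive subgroups of an exceptional algebraic group $G$ which are not $G$-completely reducible, assuming that the characteristic $p$ is good for $G$. We extend the classification to all $p\ge5$ by settling the remaining case, $G=E_8$ with $p=5$. The subgroups here arise from eight commuting pairs, together with one subgroup of type $B_2$ and a one-parameter family of pairwise non-conjugate subgroups of type $A_1$. The members of this family are maximal among proper connected reductive subgroups. The proof uses a reduction to maximal parabolic subgroups which holds in every characteristic.
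\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive algebraic group over an algebraically closed field $K$ of characteristic $p$. Serre \cite{Se} calls a closed subgroup $X$ \emph{$G$-completely reducible} ($G$-cr) when each parabolic subgroup containing $X$ has a Levi factor containing $X$. A subgroup lying in no proper parabolic subgroup is \emph{$G$-irreducible}, and one lying in no proper Levi subgroup is \emph{$G$-indecomposable}.

Suppose that $G$ is simple of exceptional type. Its $G$-cr semisimple subgroups are known \cite{Th20,LT19}, and by Liebeck and Seitz \cite{LS96} there are no others if $p>7$. Stewart treated the non-$G$-cr subgroups of $G_2$ and $F_4$ \cite{StG2,StF4}, and determined the types of non-$G$-cr simple subgroups in general (\cite{StIMRN}, with a correction in \cite{LST}). Litterick and Thomas \cite{LT} then found all conjugacy classes of non-$G$-cr connected reductive subgroups in good characteristic. For bad characteristic they have classified those whose simple factors have rank at least $3$ \cite{LTbad}; these occur only for $p\le3$.

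There is exactly one case in which a prime $p\ge5$ is bad, namely $(G,p)=(E_8,5)$. Non-$G$-cr subgroups of types $A_1$ and $B_2$ are known to exist here \cite{StIMRN}, but they are not covered by either classification. We determine all of them.

Table \ref{tab:main} in Section \ref{sec:tables} lists eight subsystem subgroups $M_j$ of $E_8$, each with a homomorphism $\sigma_j:SL_2\to M_j$. We write $Y_j$ for the image of $\sigma_j$ and put $R_j=C_G(M_j)^\circ$. For $r\ge0$ and a homomorphism $\tau:SL_2\to R_j$, possibly trivial, define
\[ \rho_{j,r,\tau}(x)=\sigma_j^{[r]}(x)\,\tau(x)\qquad(x\in SL_2), \]
where $[r]$ denotes a Frobenius twist. Table \ref{tab:tau} lists the possible $\tau$. In Section \ref{sec:A2D5} we construct further subgroups $Z_t$ $(t\in K^*)$ of type $A_1$. They lie in a parabolic subgroup with Levi factor of type $A_2D_5$, and all have the same image in that factor.

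\begin{maintheorem}\label{thm:simple}
Let $G$ be a simple algebraic group of type $E_8$ in characteristic $5$. Every non-$G$-cr simple subgroup of $G$ is conjugate to exactly one of the following, and each of these is non-$G$-cr.
\begin{enumerate}
\item The image of $\rho_{j,r,\tau}$, where $1\le j\le8$, $r\ge0$, $\tau$ is taken up to $R_j$-conjugacy, and either $r=0$ or $d\tau\ne0$.
\item The subgroup $Z_t$, where $t\in K^*$.
\item A subgroup $B_2<D_8$ acting on the natural module as $T(20)+00$.
\end{enumerate}
\end{maintheorem}

The same eight pairs describe the reductive subgroups and control their conjugacy.

\begin{maintheorem}\label{thm:red}
Let $G$ be as in Theorem \ref{thm:simple}. A connected reductive subgroup of $G$ is non-$G$-cr if and only if it is conjugate to a subgroup in Theorem \ref{thm:simple}\textup{(ii)} or \textup{(iii)}, or to a subgroup $X\le Y_jR_j$ with $XR_j=Y_jR_j$. These alternatives are exclusive. In the last one, the $G$-class of $X$ determines both $j$ and the $Y_jR_j$-class of $X$.
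\end{maintheorem}

Together with \cite[Theorems 1--4]{LT}, this classifies the non-$G$-cr connected reductive subgroups of all exceptional groups for $p\ge5$. We do not settle the classification in types $E_6$, $E_7$ and $E_8$ for $p=2,3$, nor do we tabulate the actions of our subgroups on the adjoint module.

As in \cite{StF4,LT}, we describe subgroups of a parabolic subgroup $QL$ by non-abelian cohomology with coefficients in $Q$. Those papers choose the parabolic subgroup to be minimal, and must then examine all Levi subgroups and the fusion between associated parabolic subgroups. We show instead that a reducible $G$-indecomposable subgroup has indecomposable image in the Levi factor of some \emph{maximal} parabolic subgroup (Proposition \ref{prop:max}). A subgroup centralising an involution lies in $D_8$ or $A_1E_7$, where representation theory and \cite{LT} apply. For the others, only five parabolic subgroups remain. In these, a cup product calculation shows that the classes in the first level of $Q$ never lift. We use the results of \cite{LT} for $E_6$ and $E_7$, including the corrigendum of 2023, and need no further machine computation.

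The proof also gives a Levi factor of each connected centraliser.

\begin{maincorollary}\label{cor:cent}
Let $G$ and $X$ be as in Theorem \ref{thm:simple}. In case \textup{(i)}, $C_G(X)^\circ$ is the semidirect product of its unipotent radical with $C_{R_j}(\tau)^\circ$. In case \textup{(ii)}, $C_G(X)=1$. In case \textup{(iii)}, $C_G(X)^\circ$ is unipotent.
\end{maincorollary}

In good characteristic, only finitely many classes of non-$G$-cr subgroups are maximal among connected reductive subgroups \cite[Corollary 6]{LT}. This fails here.

\begin{maincorollary}\label{cor:over}
Let $G$ be as in Theorem \ref{thm:simple}. Each $Z_t$ is maximal among proper connected reductive subgroups of $G$. Every non-$G$-cr connected reductive subgroup which is not conjugate to some $Z_t$ lies in a proper reductive subgroup of maximal rank.
\end{maincorollary}

Finally, we obtain the exact range of validity of the countability statement in \cite[Corollary 11]{LT}. The essential new case is $(E_8,5)$; for $p\le3$, infinite families already appear in \cite{StF4,LTbad}.

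\begin{maincorollary}\label{cor:count}
Let $G$ be an exceptional simple algebraic group over an uncountable algebraically closed field of characteristic $p$. The connected reductive subgroups of $G$ form countably many conjugacy classes if and only if $p$ is good for $G$ or $G$ has type $G_2$.
\end{maincorollary}

\section{Notation}\label{sec:notation}

Except in Section \ref{sec:par} and the proof of Corollary \ref{cor:count}, we take $G=E_8$ and $p=5$. Subgroups are closed, and simple subgroups are connected. We call a homomorphism into $G$ irreducible, indecomposable or $G$-cr when its image is, and we write $C_G(\rho)$ for the centraliser of the image of $\rho$.

Put $\Gamma=SL_2$, and let $\Gamma_1$ be its Frobenius kernel. An irreducible module is denoted by its high weight, so $0$ is the trivial module. The Weyl and indecomposable tilting modules are $W(n)$ and $T(n)$. We write $+$ for a direct sum, $V^{[r]}$ for a Frobenius twist, and $A|B|\cdots$ for a module with the indicated socle layers, the socle being last. Thus
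\[ 5=1^{[1]},\quad 6=1\ot1^{[1]},\quad 7=2\ot1^{[1]},\quad 8=3\ot1^{[1]},\quad 10=2^{[1]},\quad 12=2\ot2^{[1]}. \]
For $5\le n\le8$ we have $W(n)=n|(8-n)$ and $T(n)=(8-n)|n|(8-n)$. Also $W(10)=10|8$ and $W(12)=12|6$. We shall often use
\begin{equation}\label{eq:tensor}
1\ot1=2+0,\qquad 2\ot1=3+1,\qquad 3\ot1=4+2,\qquad 3\ot2=T(5)+1.
\end{equation}

A Levi decomposition of a parabolic subgroup is written $P=QL$. We use the filtration $Q=Q(1)>Q(2)>\cdots$ of \cite{ABS}, whose \emph{levels} $V_i=Q(i)/Q(i+1)$ are $L$-modules. A homomorphism $\rho:H\to P$ has the form $c\rho_0$, where $\rho_0:H\to L$ is its \emph{projection} and $c:H\to Q$ is a cocycle. The $Q$-classes of homomorphisms with projection $\rho_0$ form the pointed set $H^1(H,Q)$. If $c$ has values in $Q(i)$ and its class in $H^1(H,V_i)$ vanishes, then $c$ is cohomologous to a cocycle with values in $Q(i+1)$.

We call a homomorphism $\Gamma\to G$ \emph{standard} if it is conjugate to some $\rho_{j,r,\tau}$, with no condition on $r$ or $d\tau$.

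\section{Preliminary Results}

\subsection{Parabolic subgroups}\label{sec:par}

In this subsection $G$ is any semisimple group and $p$ is arbitrary.

\begin{lemma}[{\cite[Corollary 3.21, Theorem 3.10]{BMR}, \cite[Theorem 1.3]{BMR2}}]\label{lem:BMR}\leavevmode
\begin{enumerate}
\item If $M$ is the connected centraliser of a semisimple element or a torus, then a subgroup of $M$ is $G$-cr if and only if it is $M$-cr.
\item A normal subgroup of a $G$-cr subgroup is $G$-cr.
\item If $p>3$, the product of two commuting connected $G$-cr subgroups is $G$-cr.
\end{enumerate}
\end{lemma}

Complete reducibility can be tested in each simple factor of the ambient group \cite[Lemma 2.12]{BMR}. For a classical factor and $p\ne2$, it amounts to semisimplicity of the natural module.

Fix an embedding $G\le GL(V)$. A homomorphism $\rho:H\to G$ is then a vector in the rational $G$-module $\operatorname{End}(V)\ot K[H]$, where $G$ acts by conjugation on the first factor. Suppose that $\rho$ maps into the parabolic subgroup $P=P_\lambda$ defined by a cocharacter $\lambda$. Its projection is $\rho_0=\lim_{a\to0}\lambda(a)\cdot\rho$, which lies in the closure of the orbit $G\cdot\rho$. By \cite[Theorem 3.3]{BMRT}, if $\rho_0$ is $G$-conjugate to $\rho$ then it is $Q$-conjugate to $\rho$. When $P$ is minimal subject to containing the image, $\rho_0$ is $L$-irreducible and its $G$-class depends only on $\rho$ \cite[Proposition 3.3]{Se}. We call it the \emph{semisimplification} of $\rho$.

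For $G=SL(V)$, the next result says that a non-simple indecomposable module is an extension of two indecomposable modules. That case is known, through degenerations of modules \cite{Bo} and through the Gabriel--Roiter measure \cite{Ri}. Our argument also uses degenerations.

\begin{proposition}\label{prop:max}
Let $\rho:H\to G$ be $G$-indecomposable but not $G$-irreducible. Then $\rho$ maps into a maximal parabolic subgroup $QL$ in such a way that its projection is $L$-indecomposable.
\end{proposition}

\begin{proof}
Among proper parabolic subgroups $P=QL$ containing the image, choose one for which the orbit of the projection $\rho_0$ has largest dimension. We may assume that $\rho_0$ is $L$-indecomposable, since replacing $L$ by a minimal Levi subgroup containing $\rho_0(H)$, and shrinking $P$ accordingly, does not change the projection. Put $S=Z(L)^\circ$, and suppose that $\dim S\ge2$.

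Let $\Sigma$ be the set of weights of $S$ on $\Lie(Q)$. It lies in an open half-space. Call $\Psi\subseteq\Sigma$ \emph{convex} if it contains every element of $\Sigma$ in the cone which it spans. The root subgroups whose roots restrict to elements of a convex set $\Psi$ form an $L$-stable subgroup $Q_\Psi$. Choose a minimal convex $\Psi$ such that, after conjugating $\rho$ by an element of $Q$, its cocycle has values in $Q_\Psi$. Since $\rho$ is indecomposable, $\Psi$ is non-empty.

Let $\Psi_0$ be the set of elements of $\Psi$ on one extremal ray of its cone, and put $\Psi_1=\Psi\setminus\Psi_0$. As $\dim S\ge2$, there is a non-zero cocharacter $\lambda$ of $S$ which vanishes on $\Psi_0$ and is positive on $\Psi_1$. Both sets are convex, and $Q_\Psi=Q_{\Psi_1}\rtimes Q_{\Psi_0}$. So $\rho$ maps into the proper parabolic subgroup $P_\lambda$, and its projection $\rho_1=\lim\lambda(a)\cdot\rho$ is obtained by deleting the $Q_{\Psi_1}$-component of the cocycle. The projection of $\rho_1$ to $L$ is $\rho_0$, which therefore lies in the closure of $G\cdot\rho_1$. By the choice of $P$ the two orbits coincide. Hence $\rho_1=q\cdot\rho_0$ for some $q\in Q$.

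Let $S_0<S$ be the connected kernel of the weights in $\Psi_0$. It centralises $\rho_0$ and $\rho_1$, so $S_0$ and $q^{-1}S_0q$ are maximal tori of $C_Q(\rho_0)S_0$. Multiplying $q$ by an element of $C_Q(\rho_0)$, we may assume that $q$ normalises $S_0$. Then $q\in C_Q(S_0)=Q_{\Psi_0}$. The cocycle of $q^{-1}\cdot\rho$ now has values in $Q_{\Psi_1}$, contrary to the minimality of $\Psi$. Thus $\dim S=1$.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $P=QL$ be a maximal parabolic subgroup and let $\rho_0:H\to L$ be $L$-irreducible. If $\rho$ represents a non-trivial class in $H^1(H,Q)$, then $P$ is the only proper parabolic subgroup containing its image. In particular $\rho$ is $G$-indecomposable and non-$G$-cr, and $C_G(\rho)\le P$. The $G$-classes of such homomorphisms correspond to the $C_L(\rho_0)$-orbits of non-trivial classes.
\end{lemma}

\begin{proof}
Let $P_1$ be a proper parabolic subgroup containing the image. Then $(P\cap P_1)Q$ is parabolic, and so equals $P$ by irreducibility. Thus $P_1$ contains a Levi factor of $P$, and is either $P$ or opposite to $P$. In the second case the image lies in the Levi factor $P\cap P_1$, and the class is trivial. The other statements follow because $N_G(P)=P$.
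\end{proof}

\subsection{Representations and abelian cohomology}

We return to $p=5$. The following facts are standard; see \cite{Ja}. For $4\le n\le8$, the module $T(n)$ is injective for $\Gamma_1$, with socle $8-n$. For $0\le n\le4$, the group $H^1(\Gamma_1,n)$ vanishes unless $n=3$, when it is $1^{[1]}$. Since $H^1(\Gamma_1,K)=0$, Frobenius twisting is bijective on $H^1(\Gamma,-)$ and injective on $H^2(\Gamma,-)$. Tilting modules have no higher cohomology, and are closed under tensor products and direct summands. We also use McNinch's theorem \cite{Mc} that, for a simple group of rank $l$, every module of dimension at most $pl$ is semisimple.

\begin{lemma}[\cite{Cl}]\label{lem:ext}
Let $m=\sum m_i5^i$ and $n=\sum n_i5^i$ be expansions in base $5$. Then $\Ext^1_\Gamma(m,n)\ne0$ if and only if, for some $k$, we have $m_k+n_k=3$ and $|m_{k+1}-n_{k+1}|=1$, and all other digits agree. In that case it has dimension $1$.
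\end{lemma}

\begin{lemma}\label{lem:tilt}
Let $V=\bigotimes_i T(n_i)^{[i]}$ with $0\le n_i\le8$. Then $H^1(\Gamma,V)\ne0$ if and only if, for some $k$, we have $n_k=3$, $n_{k+1}\in\{1,7\}$, and $n_i\in\{0,8\}$ for all other $i$. In that case it has dimension $1$.
\end{lemma}

\begin{proof}
Write $V=T(n_0)\ot U^{[1]}$ and apply the five-term sequence for $\Gamma_1\lhd\Gamma$. This identifies $H^1(\Gamma,V)$ with $H^1(\Gamma,U)$ if $n_0\in\{0,8\}$ and with $\Hom_\Gamma(1,U)$ if $n_0=3$, and shows that it vanishes otherwise. Now use induction and the $\Gamma_1$-socles of the $T(n_i)$.
\end{proof}

In applying this lemma, note that $3$ is not a summand of a module with even weights, nor of a $\Gamma_1$-injective module.

\begin{lemma}\label{lem:weyl}
Let $n\in\{1,2\}$, and let $N$ be $W(5n)$ or its dual. Then $H^1(\Gamma,n^{[a]}\ot N^{[r]})=0$ for all $a,r\ge0$.
\end{lemma}

\begin{proof}
The group is $\Ext^1_\Gamma(n^{[a]},N^{[r]})$. By Lemma \ref{lem:ext} we may assume that $a=r+1$, and then that $r=0$. Put $m=5n$ and write $W(m)=m|m'$. The connecting map $\Hom(m,m)\to\Ext^1(m,m')$ is bijective and $\Ext^1(m,m)=0$, so $\Ext^1(m,W(m))=0$. Also $\Ext^1(m,W(m)^*)=\Ext^1(W(m),m)=0$, by the universal property of Weyl modules.
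\end{proof}

\begin{lemma}\label{lem:small}\leavevmode
\begin{enumerate}
\item A non-simple indecomposable $\Gamma$-module of dimension at most $8$ is a twist of $W(n)$ or $W(n)^*$, with $n\in\{5,6,7\}$.
\item A non-semisimple orthogonal $\Gamma$-module of dimension at most $16$ has the form $I\perp V'$. Here $V'$ is semisimple, and $I$ is a twist of $T(6)$, of $T(8)$, or of a sum $W(n)+W(n)^*$ of two totally singular submodules with $n\in\{5,6,7\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call two irreducible modules \emph{adjacent} if they have a non-split extension. The isomorphism types of composition factors of an indecomposable module form a connected set. By Lemma \ref{lem:ext}, the adjacent pairs of total dimension at most $8$ are the twists of $\{1,7\}$, $\{2,6\}$ and $\{3,5\}$. Those with even weights and total dimension at most $15$ are the twists of
\[ \{0,8\},\quad\{2,6\},\quad\{6,12\},\quad\{8,10\},\quad\{3^{[r]}\ot1^{[s]},\ 1^{[r+1]}\ot1^{[s]}\}\ \ (s\ne r,r+1), \]
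with dimensions $(1,8)$, $(3,4)$, $(4,9)$, $(8,3)$ and $(8,4)$. In particular a connected set of total dimension at most $8$ has at most two members.

Suppose an indecomposable module has exactly two types of composition factor, $m<n$. Their Ext-quiver is an oriented cycle of length $2$, so the module is uniserial. A uniserial module $n|m|n$ would be a quotient of $W(n)$, which is impossible. So the module has length $2$ or is $m|n|m$. This proves (i).

An orthogonal module is an orthogonal sum of indecomposable modules and of sums $J+J^*$ with $J$ indecomposable and both summands totally singular. By (i), it remains to consider a non-simple indecomposable orthogonal module $I$ of dimension at most $16$. Its socle lies in its radical and is isomorphic to its head. Hence every type in the socle occurs at least twice in $I$.

If the weights of $I$ are odd, its composition factors are symplectic and so have even multiplicities. There are then only two types, contrary to the second paragraph. So the weights are even. If there are two types then $I=m|n|m$, and the dimensions above show that $I$ is a twist of $T(6)$ or $T(8)$. If there are more, the list shows that the only connected set leaving room for a repeated factor is a twist of $\{0,8,10\}$. We may remove the twist, since $H^1(\Gamma_1,K)=0$. The factor $8$ occurs once, so is not in the socle. Each vector of weight $10$ generates a quotient of $W(10)=10|8$, and therefore lies in the socle. Thus $10$ occurs in the socle but not in the head, a contradiction.

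Every possible $I$ has dimension at least $10$, so $V'$ is semisimple.
\end{proof}

\subsection{An obstruction to lifting cocycles}

Obstructions of the following kind were detected in \cite[\S\S4.2, 5.2]{LT} by computing with root elements. We give a cohomological criterion.

\begin{lemma}\label{lem:obs}
Let $P=QL$ be a maximal parabolic subgroup of $G$, and let $\Gamma$ act through $\rho_0:\Gamma\to L$. Suppose that $V_1$ has a summand $N\cong3^{[i]}\ot1^{[i+1]}$ with $H^1(\Gamma,V_1)=H^1(\Gamma,N)$. Suppose also that there is a $\Gamma$-homomorphism $\pi:V_2\to U^{[i+1]}$, for some module $U$, such that $\pi([N,N])\ne0$. Then every cocycle $\Gamma\to Q$ is cohomologous to one with values in $Q(2)$.
\end{lemma}

\begin{proof}
As $p$ is odd, $Q/Q(3)$ is $L$-isomorphic to $V_1\oplus V_2$ with multiplication
\[ (x,y)(x',y')=(x+x',\,y+y'+\tfrac12[x,x']). \]
Hence a class $v\in H^1(\Gamma,V_1)$ lifts only if its cup square $[v,v]\in H^2(\Gamma,V_2)$ vanishes. We show that $\pi[v,v]\ne0$ for $0\ne v\in H^1(\Gamma,N)$. This concerns only the alternating pairing $N\ot N\to U^{[i+1]}$. Twisting is injective on $H^2$, so we may take $i=0$.

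Let $\omega$ be the invariant symplectic form on the module $3$. Since $\Gamma_1$ is irreducible on $3$ and trivial on $1^{[1]}$ and $U^{[1]}$, the pairing is $\omega\ot\beta$ for a non-zero symmetric map $\beta:1^{[1]}\ot1^{[1]}\to U^{[1]}$. So $\beta$ is the projection onto $2^{[1]}$ followed by an injection.

Using self-duality, regard $v$ as an element of both $\Ext^1(5,3)$ and $\Ext^1(3,5)$. Up to sign, $\omega(v\cup v)\in H^2(\Gamma,5\ot5)=\Ext^2(5,5)$ is their Yoneda product. This is the image of $v$ under the connecting map of $0\to5\to W(5)^*\to3\to0$, up to a non-zero scalar. It is non-zero because $\Ext^1(5,W(5)^*)=0$ by Lemma \ref{lem:weyl}. As $5\ot5=2^{[1]}+0$ and $H^2(\Gamma,K)=0$, we obtain a non-zero class in $H^2(\Gamma,2^{[1]})$.

Its restriction to $\Gamma_1$ is non-zero by the Hochschild--Serre spectral sequence, since $H^2(\Gamma,2)$ and $H^1(\Gamma_1,K)$ vanish. Finally, the map $H^2(\Gamma_1,K)\ot2^{[1]}\to H^2(\Gamma_1,K)\ot U^{[1]}$ is injective.
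\end{proof}

\subsection{Subgroups of subsystem subgroups}

Here is what we need from Litterick and Thomas, phrased for homomorphisms.

\begin{lemma}[{\cite[Theorems 1 and 2, Corollary 7, \S\S4.5, 5.1, 10, 11]{LT}}]\label{lem:LT}
Let $p=5$ and let $H$ be $E_6$ or $E_7$.
\begin{enumerate}
\item Every non-$H$-cr homomorphism $\Gamma\to H$ maps into $MC_H(M)^\circ$ for a subsystem subgroup $M$ of the same type as some $M_j$, $j\le6$. Its component in $M$ is a twist of $\sigma_j$, up to an automorphism of $M$.
\item Up to $\operatorname{Aut}(H)$, the $H$-indecomposable non-$H$-cr homomorphisms are the following, without repetition, where $a,r\ge0$:
\begin{align*}
E_6:&\quad \Gamma\to A_1A_5\text{ via }(1^{[a]},W(5)^{[r]}),\quad\text{and }\sigma_5^{[r]};\\
E_7:&\quad \Gamma\to A_2A_5\text{ via }(2^{[a]},W(5)^{[r]}),\quad\text{and }\sigma_6^{[r]}.
\end{align*}
Those in $E_6$ are fixed by no outer automorphism.
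\item The module $V_{56}$ of $E_7$ restricts along $\sigma_6$ to $W(12)+W(12)^*+T(8)^2+4^2$. The semisimplification of $\sigma_6$ is irreducible in a Levi subgroup of type $E_6$.
\item An irreducible subgroup $A_1$ of the maximal subgroup $A_2$ of $E_7$ is non-$E_7$-cr.
\item If $\Gamma\to D_5$ acts on the natural module as $T(6)$ or $T(8)$, then the half-spin modules restrict to $T(7)+W(5)$ and its dual, or to $W(10)+4$ and its dual, respectively.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:standard}
Standard homomorphisms are non-$G$-cr. Conversely, a non-$G$-cr homomorphism from $\Gamma$ into a subsystem subgroup $D_8$, $A_1E_7$ or $A_2E_6$ is standard.
\end{lemma}

\begin{proof}
Each $M_jR_j$ is a Levi subgroup or the centraliser of an element of order $3$, $4$ or $6$. Since $\sigma_j$ is non-$M_j$-cr, Lemma \ref{lem:BMR}(i) gives the first statement.

The three subgroups in the converse are centralisers of elements of order $2$ or $3$. So the component of the homomorphism in $D_8$, $E_7$ or $E_6$ is not completely reducible. By Lemmas \ref{lem:small}(ii) and \ref{lem:LT}(i), the image lies in $MC_G(M)^\circ$, where $M$ is a subsystem subgroup and the component in $M$ is a twist of some $\sigma_j$ up to isomorphism. The group $G$ has one class of subsystem subgroups of each type in Table \ref{tab:main}, except that there are two of type $A_7$, both listed. Finally $N_G(M_j)$ induces all automorphisms of $M_j$, because $-1$ lies in the Weyl group of $G$.
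\end{proof}

\section{Proof of Theorem \ref{thm:simple}: Finding the subgroups of type $A_1$}\label{sec:find}

We prove the following. The homomorphisms $\eta_k$ are defined in Section \ref{sec:A2D5}.

\begin{proposition}\label{prop:exist}
A non-$G$-cr homomorphism $\rho:\Gamma\to G$ is either standard or conjugate to $\eta_k^{[r]}$ for some $k\in K^*$ and $r\ge0$.
\end{proposition}

The involution centralisers of $G$ are $D_8$ and $A_1E_7$. By Lemma \ref{lem:standard} we may therefore assume that $\rho(-1)=1$ and that $\rho$ centralises no non-trivial torus. Choose $P=QL$ as in Proposition \ref{prop:max}. The projection $\rho_0$ maps into the simply connected group $L'$, and its component in each simple factor is indecomposable. Since $\rho_0(-1)=1$,
\begin{equation}\label{eq:even}
\text{all weights of $\Gamma$ on all $L'$-modules are even.}
\end{equation}
In particular $L'$ has no factor $A_1$. This leaves five types, with the following levels \cite{ABS}. Here $V$ is the natural module of a factor $A_7$ or $D_n$, $\Delta$ is a half-spin module, and $E$ is the natural module of $A_2$.
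\[
\begin{array}{l|l}
L'&V_1,\ V_2,\ \ldots\\ \hline
E_7&V_{56},\ K\\
A_3A_4&\text{tensor products of exterior powers of the two natural modules}\\
A_7&\bigwedge^3V,\ \bigwedge^2V^*,\ V\\
D_7&\Delta,\ V\\
A_2D_5&E\ot\Delta,\ \bigwedge^2E\ot V,\ \Delta^*,\ E
\end{array}
\]

\begin{lemma}\label{lem:Dn}
The indecomposable homomorphisms from $\Gamma$ to $D_5$ or $D_7$ which satisfy \eqref{eq:even} are among the following. In each line the irreducible modules displayed in $V$ are pairwise non-isomorphic.
\[
\begin{array}{ll|l}
&V&\Delta\\ \hline
\textup{(a)}&2^{[b]}\ot2^{[c]}+0&3^{[b]}\ot1^{[c]}+3^{[c]}\ot1^{[b]}\\
\textup{(b)}&4^{[b]}+4^{[c]}&3^{[b]}\ot3^{[c]}\\
\textup{(c)}&4^{[b]}+1^{[c]}\ot1^{[d]}+0&3^{[b]}\ot(1^{[c]}+1^{[d]})\\
\textup{(d)}&T(8)^{[b]}&(W(10)+4)^{[b]}\text{ or its dual}\\ \hline
\textup{(e)}&3^{[a]}\ot1^{[b]}+2^{[c]}+2^{[d]}&(3^{[a]}\ot1^{[b]}+4^{[a]}+2^{[b]})\ot1^{[c]}\ot1^{[d]}\\
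\textup{(f)}&2^{[a]}+2^{[b]}+1^{[c]}\ot1^{[d]}+1^{[e]}\ot1^{[f]}&1^{[a]}\ot1^{[b]}\ot(1^{[c]}+1^{[d]})\ot(1^{[e]}+1^{[f]})\\
\textup{(g)}&2^{[a]}+2^{[b]}+2^{[c]}+1^{[d]}\ot1^{[e]}+0&\text{two copies of }1^{[a]}\ot1^{[b]}\ot1^{[c]}\ot(1^{[d]}+1^{[e]})\\
\textup{(h)}&4^{[a]}+2^{[b]}+2^{[c]}+2^{[d]}&\text{two copies of }3^{[a]}\ot1^{[b]}\ot1^{[c]}\ot1^{[d]}\\
\textup{(i)}&T(6)^{[a]}+1^{[b]}\ot1^{[c]}&(T(7)+W(5))^{[a]}\ot1^{[b]}+(T(7)+W(5)^*)^{[a]}\ot1^{[c]}
\end{array}
\]
The two twists in a tensor product in $V$ are distinct, except that $b=c$ is allowed in \textup{(i)}.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:small} and indecomposability, $V$ is an orthogonal sum of distinct orthogonal irreducible modules and at most one twist of $T(6)$ or $T(8)$. Omitting twists, the orthogonal irreducible modules of dimension at most $14$ are
\[ 0,\quad 2,\quad 1\ot1,\quad 4,\quad 3\ot1,\quad 2\ot2,\quad 2\ot1\ot1. \]
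The last cannot occur, as it would leave a complement $0+0$. The spin modules of the other non-trivial ones, taking the sum of both half-spin modules in even dimension, are as follows (cf.\ \cite[\S11]{LT}):
\begin{gather*}
2^{[a]}\mapsto1^{[a]},\qquad 1^{[a]}\ot1^{[b]}\mapsto1^{[a]}+1^{[b]},\qquad 4^{[a]}\mapsto3^{[a]},\\
3^{[a]}\ot1^{[b]}\mapsto3^{[a]}\ot1^{[b]}+4^{[a]}+2^{[b]},\qquad 2^{[a]}\ot2^{[b]}\mapsto3^{[a]}\ot1^{[b]}+1^{[a]}\ot3^{[b]}.
\end{gather*}
The spin module of an orthogonal sum is a multiple of the tensor product of the spin modules of its summands. So \eqref{eq:even} says that the number of summands of the forms $2$, $1\ot1$, $4$ and $T(6)$ is even. Counting dimensions gives the list.
\end{proof}

\subsection{$L'=E_7$}

We show that $H^1(\Gamma,V_{56})=0$. Then $\rho$ is conjugate to $\rho_0$, contrary to indecomposability.

If $\rho_0$ is non-$L$-cr, it appears in Lemma \ref{lem:LT}(ii). The homomorphisms into $A_2A_5$ violate \eqref{eq:even}, since $V_{56}$ contains the tensor product of the natural modules. For $\sigma_6^{[r]}$ the vanishing follows from Lemmas \ref{lem:LT}(iii) and \ref{lem:ext}.

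Otherwise $\rho_0$ is irreducible. Its image is then irreducible in a reductive maximal connected subgroup $M$ of $E_7$. These subgroups and their composition factors are given in \cite{LS04}; see also \cite[Theorem 3.1]{Th16}. Lemma \ref{lem:LT}(iv) excludes $M=A_2$. For
\[ M=A_1D_6,\quad A_2A_5,\quad G_2C_3,\quad A_1G_2,\quad A_1F_4,\quad A_1A_1, \]
the module $V_{56}$ has a composition factor $(1,\lambda_1)$, $(10,\lambda_1)$, $(10,100)$, $(1,01)$, $(3,0)$, $(4,1)$, respectively. Each has an odd weight for $\Gamma$, because an irreducible $A_1$ has even weights on the natural module of $D_6$, and odd weights on those of $A_5$ and $C_3$. This leaves $M=A_7$, whose natural module restricts to $3^{[a]}\ot1^{[b]}$ or $1^{[a]}\ot1^{[b]}\ot1^{[c]}$. Here $V_{56}$ consists of two copies of the exterior square. It is a sum of modules as in Lemma \ref{lem:tilt} with every $n_i$ even, so its first cohomology vanishes.

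\subsection{$L'=A_3A_4$}

By \eqref{eq:even} the natural modules restrict to $1^{[a]}\ot1^{[b]}$ and $4^{[c]}$. Their exterior squares are $2^{[a]}+2^{[b]}$ and $T(6)^{[c]}$. As $4$ and $T(6)$ are $\Gamma_1$-injective, each level is a sum of modules as in Lemma \ref{lem:tilt} with no $n_i$ equal to $3$. So $H^1(\Gamma,Q)$ is trivial, and this case does not occur.

\subsection{$L'=A_7$}

By Lemma \ref{lem:small}(i) and \eqref{eq:even}, $V=3^{[a]}\ot1^{[b]}$ with $a\ne b$. Then
\[ \textstyle\bigwedge^2V=T(6)^{[a]}+(4+0)^{[a]}\ot2^{[b]},\qquad \bigwedge^3V=3^{[a]}\ot3^{[b]}+(T(7)+T(5))^{[a]}\ot1^{[b]}. \]
Neither has first cohomology, by Lemma \ref{lem:tilt}. So we may conjugate $\rho$ into $Q(3)L$, which is a parabolic subgroup of a subsystem subgroup $A_8$. Moreover $H^1(\Gamma,V)\ne0$, which forces $b=a+1$. The natural module of $A_8$ is a non-split extension with factors $8^{[a]}$ and $0$, hence a twist of $W(8)$ or its dual. Thus $\rho$ is standard, with $j=8$.

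\subsection{$L'=D_7$}

We show that $\rho$ can be conjugated into $Q(2)L$. This lies in the subsystem subgroup $D_8$ formed by the roots of even level, so $\rho$ is standard by Lemma \ref{lem:standard}.

In cases (g), (h) and (i) of Lemma \ref{lem:Dn} we have $H^1(\Gamma,\Delta)=0$, by \eqref{eq:tensor} and Lemmas \ref{lem:tilt} and \ref{lem:weyl}. In cases (e) and (f), Lemma \ref{lem:tilt} shows that $H^1(\Gamma,\Delta)\ne0$ only in the following situations, up to the symmetries in the notation:
\begin{center}
(e) with $c=b$ and $d\in\{a+1,b+1\}$;\qquad (f) with $c=e=a$ and $b=a+1$.
\end{center}
Put $i=d-1$ in (e) and $i=a$ in (f). Then $V=2^{[i+1]}\perp V'$, so $\rho_0$ maps into $B_1B_5$, and $\Delta=1^{[i+1]}\ot\Delta'$ with $\Delta'$ the spin module of $B_5$. From the formulae for $\Delta$, the module $3^{[i]}$ occurs exactly once as a summand of $\Delta'$, and $N=1^{[i+1]}\ot3^{[i]}$ carries all of $H^1(\Gamma,\Delta)$.

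Let $\pi:V\to2^{[i+1]}$ be the projection. The bracket $\Delta\ot\Delta\to V$ is surjective. Its composite with $\pi$ is therefore a non-zero $B_1B_5$-homomorphism, which must be the product of the natural map $1^{[i+1]}\ot1^{[i+1]}\to2^{[i+1]}$ with a non-degenerate invariant form on $\Delta'$. Such a form is non-degenerate on a self-dual irreducible summand occurring once. Hence $\pi([N,N])\ne0$, and Lemma \ref{lem:obs} applies.

\subsection{$L'=A_2D_5$}\label{sec:A2D5}

Here $E=2^{[a]}$, and $V$ is as in one of cases (a)--(d) of Lemma \ref{lem:Dn}.

\begin{lemma}\label{lem:level1}
For each such $\rho_0$, every cocycle $\Gamma\to Q$ is cohomologous to one with values in $Q(2)$.
\end{lemma}

\begin{proof}
In case (d), $H^1(\Gamma,V_1)=0$ by Lemmas \ref{lem:tilt} and \ref{lem:weyl}. In the other cases $\Delta$ is a sum of distinct irreducible modules $3^{[i]}\ot n^{[l]}$ with $n\in\{1,3\}$, together with $(4+2)^{[b]}$ if $b\in\{c,d\}$ in case (c). The last module contributes no cohomology to $V_1$. By \eqref{eq:tensor} and Lemma \ref{lem:tilt}, the module $2^{[a]}\ot3^{[i]}\ot n^{[l]}$ has first cohomology only when $a=l=i+1$, up to exchanging $i$ and $l$ if $n=3$. At most one summand of $\Delta$ satisfies this. We may therefore assume that $H^1(\Gamma,V_1)$ is carried by a summand
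\[ N=3^{[i]}\ot1^{[a]}\subseteq3^{[i]}\ot(2\ot n)^{[a]},\qquad a=i+1. \]

Let $u\in2\ot n$ be a maximal vector of weight $1$. Write $u=\sum_w e_w\ot f_{1-w}$, where subscripts denote weights. Here $w\in\{2,0\}$ if $n=1$, and $w\in\{2,0,-2\}$ if $n=3$. Since the raising operator kills $u$, all these terms are non-zero. Thus $u$ is a tensor of rank $2$ or $3$, respectively. The image $u\wedge u$ of $u\ot u$ in $\bigwedge^2(2)\ot\bigwedge^2(n)$ then has rank $1$ or $3$.

The bracket on $V_1$ has the form $[e\ot s,e'\ot s']=(e\wedge e')\ot\gamma(s,s')$, where $\gamma:\Delta\ot\Delta\to V$ is a surjective $D_5$-homomorphism.

Suppose $n=1$, so that we are in case (a) or (c). The component of $\gamma$ in the trivial summand of $V$ is a non-degenerate $B_4$-invariant form on $\Delta$. On the summand $3^{[i]}\ot1^{[a]}$ it is a non-zero multiple of the product of the two symplectic forms. Since $u\wedge u\ne0$, the projection $\pi:V_2\to\bigwedge^2E\ot0$ is non-zero on $[N,N]$.

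Suppose $n=3$, so that we are in case (b). The component of $\gamma$ in $4^{[a]}$ is a non-zero $B_2B_2$-homomorphism. It is thus the product of the symplectic form on $3^{[i]}$ with the surjection $\bigwedge^2(3^{[a]})\to4^{[a]}$. This surjection has a $1$-dimensional kernel, so it does not kill the tensor $u\wedge u$ of rank $3$. Hence the projection $\pi:V_2\to\bigwedge^2E\ot4^{[a]}$ is non-zero on $[N,N]$.

In both cases Lemma \ref{lem:obs} applies.
\end{proof}

Let $Q_{\rm ev}$ be the product of the root subgroups of levels $2$ and $4$, and let $Q_3$ be the product of those of level $3$. As there are no roots of level $5$ or more, $Q(2)=Q_{\rm ev}\times Q_3$. The groups $Q_{\rm ev}L$ and $Q_3L$ are parabolic subgroups of subsystem subgroups $D_8$ and $A_2E_6$, respectively. Since $V_4$ is central and $H^1(\Gamma,V_4)=0$, the map $H^1(\Gamma,Q_{\rm ev})\to H^1(\Gamma,V_2)$ is injective. By Lemma \ref{lem:standard}, $\rho$ is therefore standard unless $H^1(\Gamma,V_2)$ and $H^1(\Gamma,V_3)$ are both non-zero.

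By Lemma \ref{lem:tilt}, $H^1(\Gamma,V_2)\ne0$ only in case (c) with $\{c,d\}=\{a,a+1\}$. (In case (d) with $a=b$, the level is a twist of a tilting module.) In case (c), $H^1(\Gamma,V_3)\ne0$ if and only if $b+1\in\{c,d\}$. So we are left with
\begin{equation}\label{eq:both}
E=2^{[a]},\qquad V=4^{[b]}+1^{[a]}\ot1^{[a+1]}+0,\qquad b\in\{a,a-1\}.
\end{equation}

Both cohomology groups now have dimension $1$. The homomorphism $\Gamma\to D_8$ via $T(6)^{[a]}+4^{[b]}+0$ stabilises the totally singular subspace $2^{[a]}$, and gives a non-trivial class in $H^1(\Gamma,Q_{\rm ev})$. The torus $Z(L)\cong K^*$ acts on $V_i$ by $i$-th powers, so every class in $H^1(\Gamma,V_2)$ lifts to $Q_{\rm ev}$. Thus
\[ H^1(\Gamma,Q(2))=H^1(\Gamma,V_2)\times H^1(\Gamma,V_3)\cong K^2. \]
Fix linear coordinates $(k_2,k_3)$ on the two factors. The classes $(1,0)$ and $(0,1)$ give homomorphisms into $D_8$ and $A_2E_6$, which are standard.

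\begin{lemma}\label{lem:plane}
Let $\rho_0$ be as in \eqref{eq:both}, and consider the non-$G$-cr homomorphisms $\Gamma\to P$ with projection $\rho_0$.
\begin{enumerate}
\item If $b=a$, they form exactly two $G$-classes, represented by $(1,0)$ and $(0,1)$.
\item If $b=a-1$, their $G$-classes are represented by $(1,0)$, $(0,1)$ and $(1,k)$ for $k\in K^*$. The only conjugacies are between $(1,k)$ and $(1,l)$ with $k^4=l^4$. The homomorphisms $(1,k)$ have trivial centraliser in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:level1}, $H^1(\Gamma,Q(2))\to H^1(\Gamma,Q)$ is surjective. If two cocycles with values in $Q(2)$ are cohomologous through $q\in Q$, then the image of $q$ in $V_1$ is fixed by $\Gamma$.

The centraliser of $\rho_0$ in $L/Z(L)=PGL_3\times PSO_{10}$ has order $2$. So $C_L(\rho_0)=Z(L)\times\langle z\rangle$, where $z$ is the central involution of the subgroup $A_1<D_5$ acting on the tensor factor $1^{[a+1]}$ in $V$. This group multiplies $k_2$ and $k_3$ by scalars.

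(i) Here $\rho_0$ factors through a homomorphism from $\hat\Gamma=\Gamma\times\Gamma$, with twists $a$ and $a+1$, for which
\[ E=(2,0),\qquad V=(4,0)+(1,1)+(0,0),\qquad \Delta\cong\Delta^*=(3\ot1,0)+(3,1). \]
The space $V_1^\Gamma$ is spanned by a $\hat\Gamma$-fixed vector $y\in(2\ot3\ot1,0)$, which corresponds to the split surjection $2\ot1\to3$. All levels are tilting for $\hat\Gamma$, so $H^1(\hat\Gamma,Q(2))$ is trivial. Hence each multiple $ty$ lifts to an element $q_t\in Q^{\hat\Gamma}$. The fibres of $K^2\to H^1(\Gamma,Q)$ are therefore given by conjugation by the elements $q_t$.

On $Q(2)/Q(4)=V_2\oplus V_3$, the element $q_t$ acts by $(x_2,x_3)\mapsto(x_2,x_3+t[y,x_2])$. Up to a non-zero scalar, the bracket $V_1\ot V_2\to V_3$ is the product of the pairing $E\ot\bigwedge^2E\to K$ with Clifford multiplication $\Delta\ot V\to\Delta^*$. Restricting to $A_1A_1A_3<D_5$, we see that Clifford multiplication maps $(3\ot1,0)\ot(1,1)$ onto $(3,1)$ by contracting the two copies of $(1,0)$. So $[y,-]$ restricts to a split surjection $(2\ot1,1)\to(3,1)$, and induces an isomorphism $H^1(\Gamma,V_2)\to H^1(\Gamma,V_3)$. After scaling $y$, the action of $q_t$ is $(k_2,k_3)\mapsto(k_2,k_3+tk_2)$. Lemma \ref{lem:unique} now gives (i).

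(ii) Here no level has a non-zero fixed vector, so $H^1(\Gamma,Q)=K^2$. The cohomology of $V_2$ comes from $2^{[a]}\ot1^{[a]}\ot1^{[a+1]}$, on which $z$ acts as $-1$. That of $V_3$ comes from $3^{[a-1]}\ot1^{[a]}$, on which $z$ is trivial. Thus $C_L(\rho_0)$ acts by
\[ (s,z^\epsilon):(k_2,k_3)\mapsto((-1)^\epsilon s^2k_2,\ s^3k_3). \]
The orbits are as stated, and $(1,k)$ has trivial stabiliser for $k\ne0$. By Lemma \ref{lem:unique}, the centraliser of the corresponding homomorphism lies in $Q$. It is trivial because the levels have no non-zero fixed vectors.
\end{proof}

Take $(a,b)=(1,0)$, so that $\rho_0$ maps into $A_2D_5$ via $(2^{[1]},\,4+1^{[1]}\ot1^{[2]}+0)$. For $k\in K^*$ let $\eta_k:\Gamma\to P$ represent the class $(1,k)$. For $t\in K^*$ we define $Z_t$ to be the image of $\eta_k$, where $k$ is a chosen fourth root of $t$. Frobenius twisting is bijective on $H^1(\Gamma,V_2)$ and $H^1(\Gamma,V_3)$, so the classes $(1,k)$ for general $a$ are twists of the $\eta_k$. This completes the proof of Proposition \ref{prop:exist}.

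\section{Proof of Theorem \ref{thm:simple}: Conjugacy, and subgroups of type $B_2$}

\subsection{Conjugacy}\label{sec:conj}

\begin{proposition}\label{prop:conj}
Let $\rho=\rho_{j,r,\tau}$. Put $C=C_G(\rho)$ and $D=C_{R_j}(\tau)$, and let $S$ be a maximal torus of $D$.
\begin{enumerate}
\item $S$ is a maximal torus of $C$, and $N_C(S)=N_D(S)C_C(S)$.
\item The $G$-class of $\rho$ determines $j$, $r$ and the $R_j$-class of $\tau$, and contains no twist of any $\eta_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
The simple factors of $R_j$ have type $A_n$ with $n\le3$. Their natural modules are semisimple for $\Gamma$, and determine $\tau$ up to conjugacy. So $\tau$ is $R_j$-cr, and is irreducible in the derived group $J$ of $C_{R_j}(S)$. The group $L=C_G(S)$ is the smallest Levi subgroup containing $M_jC_{R_j}(S)$, and $Z(L)^\circ=S$.

\emph{Suppose first that $S\ne1$.} Then $L'=L_1\times L_2$, where $L_1\ge M_j$ is simple and $L_2$ is trivial or of type $A_1$ or $A_2$. Let $\rho_1$ and $\rho_2$ be the components of $\rho$. Then $\rho_2$ is irreducible, and the possibilities for $\rho_1$ are as follows.
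\[
\begin{array}{l|l|l|l}
j&J&L'&\rho_1\\ \hline
1&\text{properly contained in the factor }A_2&A_5J&\sigma_1^{[r]}\\
1&\text{contains the factor }A_1&E_6\text{ or }E_6A_1&(1^{[a]},W(5)^{[r]})\text{ in }A_1A_5\\
1&A_2&E_7&(2^{[a]},W(5)^{[r]})\text{ in }A_2A_5\\
2,3&1,\ A_1\text{ or }A_2&D_5J&\sigma_j^{[r]}\\
2,3&A_1A_1&D_7&T(2j+2)^{[r]}+1^{[a]}\ot1^{[b]}\\
4,5,7&1\text{ or }A_1&M_jJ&\sigma_j^{[r]}\\
6&1&E_7&\sigma_6^{[r]}
\end{array}
\]
In every line $\rho_1$ is $L_1$-indecomposable. This is visible on the natural module if $L_1$ is classical, and is Lemma \ref{lem:LT}(ii) otherwise. Thus $S$ is a maximal torus of $C$. By conjugacy of maximal tori, the $G$-class of $\rho$ determines the pairs $(L_i,\rho_i)$ up to isomorphism. These determine $j$, $r$ and the action of $\tau$ on the natural modules, again by inspection or by Lemma \ref{lem:LT}(ii). The twists of $\eta_k$ centralise no non-trivial torus, so (ii) holds.

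Let $g\in N_C(S)$. Then $g$ normalises $L_1$ and $L_2$, and fixes $\rho_1$ and $\rho_2$. Suppose that $g$ induces an inner automorphism of $L_1$. An element of the Weyl group fixing the roots of $L_1$ is a product of reflections in roots orthogonal to them, and it follows that $g=g_1h$ with $g_1\in L_1$ and $h\in C_G(L_1)^\circ\le R_j$. The element $h$ fixes $\rho_1$ and $\rho_2$, so lies in $D$, and it acts on $S$ as $g$ does.

Suppose instead that $g$ induces an outer automorphism of $L_1$. This is impossible in type $A$, since $W(n)$ is not self-dual, and in type $E_6$ by Lemma \ref{lem:LT}(ii). In type $D$ it requires an indecomposable summand of odd dimension in the natural module. So $L_1=D_7$ and $a=b$. Then $\dim S=1$, and $\tau$ acts as $1^{[a]}+1^{[a]}$, so $D$ contains a subgroup $A_1$ and hence an element inverting $S$. This proves (i).

\emph{Now suppose that $S=1$.} Then $j\ne4,7$, and $\tau$ is $R_j$-irreducible. Replacing $\sigma_j$ by its semisimplification gives the following projections $\rho_0$ of $\rho$ to maximal Levi subgroups of $G$.
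\[
\begin{array}{l|l|l|l}
j&\tau&\text{Levi type}&\rho_0\\ \hline
1&(2^{[a]},1^{[b]})&A_2D_5&(2^{[a]},\ 4^{[r]}+1^{[r+1]}\ot1^{[b]}+0)\\
2&3^{[a]}&A_2D_5&(2^{[r]},\ 4^{[a]}+1^{[r]}\ot1^{[r+1]}+0)\\
2&1^{[a]}\ot1^{[b]}&A_2D_5&(2^{[r]},\ 2^{[a]}+2^{[b]}+1^{[r]}\ot1^{[r+1]})\\
3&3^{[a]}&D_7&8^{[r]}+4^{[a]}+0\\
3&1^{[a]}\ot1^{[b]}&D_7&8^{[r]}+2^{[a]}+2^{[b]}\\
5&2^{[a]}&A_2D_5&(2^{[a]},\ 2^{[r]}\ot2^{[r+1]}+0)\\
6&1^{[a]}&A_1E_6&(1^{[a]},\ \text{semisimplification of }\sigma_6^{[r]})\\
8&\text{trivial}&A_7&8^{[r]}
\end{array}
\]
Each $\rho_0$ is irreducible in the stated Levi subgroup, except in the first line with $b=r+1$. There it is irreducible in a Levi subgroup of type $A_2D_4$. Outside this exception, $\rho$ is $G$-indecomposable by Lemma \ref{lem:unique}.

In the exceptional case $C_G(\rho_0)$ has rank $2$. Since $\rho$ is non-$G$-cr, it is reducible in every Levi subgroup containing its image, and so $C$ has rank at most $1$. The image lies in $A_2E_6$, whose centre is generated by an element $x\in C$ of order $3$. By \cite[Theorem 7.5]{Stb}, $x$ normalises a maximal torus of $C^\circ$, and must then centralise it. This torus therefore lies in $A_2E_6$, and is trivial by Lemma \ref{lem:LT}(ii). So (i) holds in all cases.

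The $G$-class of $\rho$ determines that of its semisimplification $\rho_0$. In turn this determines a minimal Levi subgroup containing the image of $\rho_0$, together with the map into it, up to isomorphism. Within each line of the table, these data determine $r$ and $\tau$. Two different lines can give the same data only if they are the first two, and only these can share a semisimplification with a twist of $\eta_k$. In any such coincidence $\rho_0$ satisfies \eqref{eq:both}. The first line comes from the parabolic subgroup $Q_3L$ of $A_2E_6$, and so gives the class $(0,1)$. The second comes from $Q_{\rm ev}L<D_8$, and gives $(1,0)$. Now (ii) follows from Lemma \ref{lem:plane}.
\end{proof}

A subgroup of type $A_1$ is the image of a homomorphism from $\Gamma$ with non-zero differential. This homomorphism is unique up to an automorphism of $\Gamma$, and all such automorphisms are inner. So Lemmas \ref{lem:standard} and \ref{lem:plane} and Propositions \ref{prop:exist} and \ref{prop:conj} prove Theorem \ref{thm:simple} for subgroups of type $A_1$.

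\subsection{Subgroups of type $B_2$}

By \cite[Theorem 1]{StIMRN} (see \cite[Theorem 2.36]{LST}), any other non-$G$-cr simple subgroup has type $B_2$. Let it be the image of $\rho:H\to G$ with $H=Sp_4$. Choose $P=QL$ minimal subject to containing it, so that $\rho_0$ is $L$-irreducible.

Up to twists, the non-trivial irreducible $H$-modules of dimension at most $14$ are $01$, $10$, $02$, $11$ and $20$. They have dimensions $4$, $5$, $10$, $12$ and $13$ \cite{Lu}, and $01$ and $11$ are symplectic. Neither $E_6$ nor $E_7$ has an irreducible subgroup $B_2$ for $p=5$ \cite{Th15}. So the simple factors of $L'$, with their natural modules up to twists, are among
\[ A_3:\ 01,\qquad A_4:\ 10,\qquad D_5:\ 02\text{ or }10+10^{[r]},\qquad D_7:\ 20+00. \]

Suppose that $L'\ne D_7$. On the half-spin modules for $D_5$ via $02$, the centre of $H$ acts by $-1$, so these have no cohomology. Every other summand of a level has the form $A^{[a]}\ot B^{[b]}$ with $A,B\in\{00,01,10,02\}$ and $a\le b$. These four modules are tilting, and twisting does not change $H^1(H,-)$. We may thus assume that $0=a<b$ and that $A$ and $B$ are non-trivial. If $A$ is $10$ or $02$, its high weight is $5$-singular. Then $A$ lies outside the principal block of the Frobenius kernel, and the cohomology vanishes. If $A=01$, either the centre acts by $-1$, or $B=01$ and $\Ext^1_H(A,B^{[b]})=0$ by McNinch's theorem. So $H^1(H,Q)$ is trivial, a contradiction.

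Hence $L'=D_7$. As the natural module has a summand of odd dimension, $\rho_0$ is unique up to $L$-conjugacy and twisting. In the untwisted case the half-spin module $V_1$ has highest weight $13$, so the centre acts on it by $-1$. Also $W(20)=20|00$, so $H^1(H,V_2)\cong K$. The torus $Z(L)$ is transitive on the non-zero classes. There is therefore at most one class of non-$G$-cr subgroups $B_2$, and it is $G$-indecomposable by Lemma \ref{lem:unique}. Finally $S^2(10)=T(20)$ is a non-semisimple orthogonal module of dimension $15$. So the subgroup in Theorem \ref{thm:simple}(iii) is non-$G$-cr, by Lemma \ref{lem:BMR}(i). This completes the proof of Theorem \ref{thm:simple}.

\section{Proof of Theorem \ref{thm:red} and Corollaries \ref{cor:cent}--\ref{cor:count}}

\begin{lemma}\label{lem:cent}
Let $C$ and $D$ be as in Proposition \ref{prop:conj}, and put $U=R_u(C^\circ)$. Then $C^\circ=U\rtimes D^\circ$. Every connected reductive subgroup of $C$ is $U$-conjugate to a subgroup of $D^\circ$. Two subgroups of $D^\circ$ which are $C$-conjugate are $D$-conjugate.
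\end{lemma}

\begin{proof}
Up to a central isogeny of degree prime to $5$, the group $R_j$ is a product of a torus and groups $SL_n$ with $n\le4$, and $\tau$ is semisimple on the natural modules. From Schur's lemma we see that $D^\circ$ is reductive, that $D=D^\circ C_D(S)$, and that $\Lie(D)$ is the space of fixed points of $\tau$ on $\Lie(R_j)$.

The map $D^\circ\to C^\circ/U$ is injective. Its differential is injective too, since a non-zero $D^\circ$-submodule of $\Lie(D)$ meets $\Lie(S)$. By Proposition \ref{prop:conj}(i), the two reductive groups have the same maximal torus and the same Weyl group. They thus have the same dimension, and the map is an isomorphism.

Next, $C=C^\circ N_C(S)=UD\,C_C(S)$. An element of $C_C(S)$ fixes a maximal torus of $C^\circ/U$ pointwise, and so induces an inner automorphism. Hence each element of $C$ acts on $C^\circ/U\cong D^\circ$ in the same way as some element of $D$. This gives the last statement.

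We have $\Lie(U)\cap\Lie(R_j)=\Lie(U)\cap\Lie(D)=0$. So $\Lie(U)$ embeds in $\Lie(G)/\Lie(R_j)$. The $R_j$-composition factors of this quotient are trivial or minuscule for each simple factor, and so have dimension at most $6$. Let $Z\le C^\circ$ be connected reductive, acting on $U$ through its projection to $D^\circ$. By \cite[Theorem 3.3.5]{StU}, $U$ has a central filtration by $Z$-modules. Their composition factors are those of $\Lie(U)$, so have dimension at most $6$.

An irreducible module of dimension at most $6$ for a connected reductive group has no first cohomology. For simple groups this follows from Lemma \ref{lem:ext} in rank $1$ and from McNinch's theorem in higher rank, and the K\"unneth formula gives the general case. Hence $H^1(Z,U)$ is trivial, and $Z$ is $U$-conjugate to its projection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:red}]
Let $X$ be connected reductive. By Lemma \ref{lem:BMR}, $X$ is non-$G$-cr if and only if it has a non-$G$-cr simple factor $X_1$. Suppose so, and write $X=X_1Z$, where $Z$ is the product of the other simple factors and the central torus. If $X_1$ is as in Theorem \ref{thm:simple}(ii) or (iii), it centralises no non-trivial torus, and $Z=1$. Otherwise we may take $X_1$ to be the image of $\rho_{j,r,\tau}$. Lemma \ref{lem:cent} lets us conjugate $Z$ into $R_j$ while fixing $X_1$. Then $XR_j=Y_jR_j$.

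Conversely, let $X\le Y_jR_j$ be connected reductive with $XR_j=Y_jR_j$. Exactly one simple factor $X_1$ maps onto $Y_jR_j/R_j$, and the remaining part $Z$ lies in $R_j$. After conjugation by an element of $Y_j$, the group $X_1$ is the image of some $\rho_{j,r,\tau}$ with non-zero differential. So $X$ is non-$G$-cr. Every simple factor of $Z$ is $R_j$-cr by McNinch's theorem, and hence $G$-cr. Thus $X_1$ is the only non-$G$-cr factor of $X$. By Theorem \ref{thm:simple}, $X$ is not conjugate to a subgroup in part (ii) or (iii) of that theorem.

Finally, let $g\in G$ conjugate $X=X_1Z$ to another such subgroup $\tilde X=\tilde X_1\tilde Z$. Then $g$ sends $X_1$ to $\tilde X_1$ and $Z$ to $\tilde Z$. By Theorem \ref{thm:simple} the two indices $j$ agree, and after conjugating in $Y_jR_j$ we may assume that $\tilde X_1=X_1$. Multiplying $g$ by an element of $X_1$, we may also assume that $g$ centralises $X_1$. By Lemma \ref{lem:cent}, $Z$ and $\tilde Z$ are conjugate under $C_{R_j}(\tau)$, as required.
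\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cent}]
Cases (i) and (ii) are contained in Lemmas \ref{lem:cent} and \ref{lem:plane}. In case (iii) the subgroup is $G$-indecomposable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:over}]
The second statement follows from Theorem \ref{thm:red}. Suppose that $Z_t<H<G$, with $H$ connected reductive and both inclusions proper. Since $C_G(Z_t)=1$, the group $H$ centralises no non-trivial semisimple element. By Theorem \ref{thm:red} it is therefore $G$-cr, and hence $G$-irreducible. By \cite[Corollary 2]{LS04}, it lies in a maximal connected subgroup $M$ of type $A_4A_4$, $G_2F_4$, $B_2$ or $A_1A_2$. All subgroups $A_1$ of these groups are $M$-cr, by \cite{LS96,Mc}, so $Z_t$ is $M$-irreducible.

For $p=5$, an irreducible $A_1$ in $G_2$ lies in $A_1A_1$ or $A_2$, and so centralises a non-trivial element. This excludes $G_2F_4$, and the same reasoning excludes subgroups of $A_1A_1<B_2$. The remaining embeddings are via $(4^{[a]},4^{[b]})$ in $A_4A_4$, via $4$ in $B_2$, and via $(1^{[a]},2^{[b]})$ in $A_1A_2$, with $ab=0$. From the composition factors in \cite[Theorem 3.1]{Th16}, their highest weights on $\Lie(G)$ are among
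\[ 10,\quad 18,\quad 8\cdot5^m,\quad 6\cdot5^m+4,\quad 8\cdot5^m+2\qquad(m\ge1). \]
But the highest weight of $\eta_k$ on $\Lie(G)$ is $50$, attained on $\Lie(D_5)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
Countability holds in good characteristic by \cite[Corollary 11]{LT}, and for $G_2$ by \cite{StG2}. It fails for $(E_8,5)$ by Theorem \ref{thm:simple}, and for $F_4$ with $p=2,3$ by \cite[Theorem 1(B)]{StF4}.

Let $s$ be a semisimple automorphism of $G$ of finite order, and put $H=C_G(s)^\circ$. We claim that the $G$-conjugates of a subgroup $X$ which lie in $H$ form finitely many $H$-classes. If $gXg^{-1}\le H$, then $g^{-1}sg$ centralises $X$. The centraliser of $X$ in $G\rtimes\langle s\rangle$ has finitely many $C_G(X)$-classes of semisimple elements of a given order. Two choices of $g$ giving the same class yield $C_G(s)$-conjugate subgroups, and the claim follows. It applies to $F_4<E_6$ and to Levi subgroups, and so settles $p=3$.

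For $p=2$ it now suffices to find uncountably many classes in $D_5$. There is an irreducible homomorphism $\rho_0:SL_2\to D_4$ with natural module $V=0|(2+2^{[1]}+2^{[2]})|0$; see \cite[\S3]{Th16}. In characteristic $2$ each $H^1(SL_2,2^{[i]})$ has dimension $1$, so $\dim H^1(SL_2,V)\ge2$. The module $V$ is the unipotent radical of a parabolic subgroup $QL$ of $D_5$ with $L'=D_4$, and $C_L(\rho_0)$ has dimension $1$. Lemma \ref{lem:unique} gives uncountably many classes of homomorphisms $SL_2\to D_5$. Each class of subgroups arises from only countably many of them.
\end{proof}

\section{Tables for Theorems \ref{thm:simple} and \ref{thm:red}}\label{sec:tables}

When $M_j$ is classical, Table \ref{tab:main} specifies $\sigma_j$ by its action on the natural module. The homomorphism $\sigma_5$ is the non-$E_6$-cr homomorphism found in the corrigendum to \cite{LT}; see \cite[\S4.5]{LT}. Its semisimplification maps into $D_5$ via $2\ot2^{[1]}+0$. For $j=2,3,5$ these descriptions give two $M_j$-classes, exchanged by a graph automorphism, and we fix either one. The subgroup $A_7'$ lies in $E_7$, whereas $A_7$ is the derived group of a Levi subgroup. We write $T_1$ for a $1$-dimensional torus.

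\begin{table}[ht]
\centering
\caption{The homomorphisms $\sigma_j$ for $G=E_8$, $p=5$.}\label{tab:main}
\medskip
\begin{tabular}{clll}
\hline
$j$&$M_j$&$\sigma_j$&$R_j$\\ \hline
1&$A_5$&$W(5)$&$A_2A_1$\\
2&$D_5$&$T(6)$&$A_3$\\
3&$D_5$&$T(8)$&$A_3$\\
4&$A_6$&$W(6)$&$A_1T_1$\\
5&$E_6$&see above&$A_2$\\
6&$A_7'$&$W(7)$&$A_1$\\
7&$A_7$&$W(7)$&$T_1$\\
8&$A_8$&$W(8)$&$1$\\ \hline
\end{tabular}
\end{table}

A class of homomorphisms $\tau:SL_2\to R_j$ is specified by choosing one entry of Table \ref{tab:tau} for each simple factor of $R_j$. The twists are non-negative integers, chosen independently for different factors.

\begin{table}[ht]
\centering
\caption{Actions of $\tau$ on natural modules.}\label{tab:tau}
\medskip
\begin{tabular}{ll}
\hline
Factor&Action\\ \hline
$A_1$&trivial;\quad $1^{[a]}$\\
$A_2$&trivial;\quad $1^{[a]}+0$;\quad $2^{[a]}$\\
$A_3$&trivial;\quad $1^{[a]}+0+0$;\quad $1^{[a]}+1^{[b]}$ $(a\le b)$;\quad $2^{[a]}+0$;\quad $3^{[a]}$;\quad $1^{[a]}\ot1^{[b]}$ $(a<b)$\\ \hline
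\end{tabular}
\end{table}

\end{document}
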